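# Minimal modules for orthogonal and symplectic Lie algebras in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be an orthogonal or symplectic Lie algebra in characteristic $p>2$. We prove that every module attaining the Kac–Weisfeiler bound is parabolically induced from a rigid $p$-character, as Goodwin, Topley and Westaway expected. We also classify and count these modules, and present the abelianised finite $W$-algebra by generators and relations. Finally, we extend the Goodwin–Topley–Westaway theorem on stable modules to four orbits in $E_7$ and $E_8$ that they left open.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic $p>2$. Let $G$ be a connected reductive group satisfying the standard hypotheses: its derived group is simply connected, $p$ is good, and $\mathfrak g=\operatorname{Lie}G$ has a non-degenerate invariant symmetric form $\kappa$. We identify $\mathfrak g^*$ with $\mathfrak g$ using $\kappa$.

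For $x\in\mathfrak g$, let $U_x(\mathfrak g)$ be the reduced enveloping algebra and put $d(x)=\frac12\dim G\cdot x$. A $U_x(\mathfrak g)$-module is *minimal* if its dimension is $p^{d(x)}$. Suppose $x$ lies in a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$ and has $\mathfrak l$-component $x_0$. For a $U_{x_0}(\mathfrak l)$-module $W$, put $\operatorname{Ind}_{\mathfrak p}W=U_x(\mathfrak g)\otimes_{U_x(\mathfrak p)}W$.

### Previous results

For $\mathfrak{gl}_N$, Goodwin and Topley [GT2] classified the minimal modules and showed that all are induced from one-dimensional modules.

In the other types, the best known result is due to Goodwin, Topley and Westaway [GTW, Theorem 1.1]. For $G$ simple and $e$ nilpotent, a minimal $U_e(\mathfrak g)$-module is induced from a minimal module with rigid $p$-character **provided** that

1. $e$ lies in a unique sheet, or
2. the module is $G^e$-stable.

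Eleven exceptional orbits are excluded: the seven in [PT1, Table 0], and the four in Theorem D below. The authors expect that neither proviso is needed in types $B,C,D$, and they describe the classification of minimal modules as a central open problem.

Over $\mathbb C$, Topley [T] proved in classical types that the Poisson abelianisation of the Slodowy slice is reduced. Induction theorems for primitive ideals are in [PT1] and [GTW0].

### New results

In Theorems A–C, $\mathfrak g$ is $\mathfrak{so}(V)$ with $\dim V\ge3$, or $\mathfrak{sp}(V)$, and $p$ is any odd prime.

**Theorem A.** *For every $x\in\mathfrak g$, every minimal $U_x(\mathfrak g)$-module has the form $\operatorname{Ind}_{\mathfrak p}(\Bbbk_\nu\otimes W_0)$. Here $\mathfrak p$, possibly equal to $\mathfrak g$, has Levi factor $\mathfrak{gl}_{a_1}\times\dots\times\mathfrak{gl}_{a_m}\times\mathfrak g'$, the module $\Bbbk_\nu$ is a character of the general linear factors, and $W_0$ is the unique minimal $\mathfrak g'$-module for some rigid nilpotent $p$-character.*

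Put $\delta=-1$ for $\mathfrak{so}(V)$ and $\delta=1$ for $\mathfrak{sp}(V)$. Let $e$ be nilpotent, with Jordan block sizes in **increasing** order $\lambda_1\le\dots\le\lambda_n$. Put $\lambda_0=0$ and $g_j=\lambda_j-\lambda_{j-1}$. Call $j$, or $\lambda_j$, *good* if $(-1)^{\lambda_j}=\delta$. Parts that are not good have even multiplicity. Define
$$\Delta=\{1\le i<n:\ i,\ i+1\text{ are good},\ g_i>0,\ g_{i+2}>0\},$$
where the last condition is void if $i+1=n$. These are the 2-steps of [PT1].

Take variables $z_{j,r}$ of degree $4r$, for $1\le j\le n$ and $1\le r\le g_j/2$, and variables $y_i$ of degree $g_{i+1}+2$, for $i\in\Delta$. Put $y_i=0$ for $i\notin\Delta$. Put $z_j=z_{j,g_j/2}$ if $j\le n$ and $g_j$ is even and positive, and $z_j=0$ otherwise. Define
$$R=\Bbbk[z_{j,r},y_i]\big/\big(y_iy_{i+1},\ y_iz_i,\ y_iz_{i+2}\ :\ i\in\Delta\big).$$

**Theorem B.** *The largest commutative quotient of the finite $W$-algebra $U(\mathfrak g,e)$ is isomorphic to $R$ as a filtered algebra.*

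Call $I\subseteq\Delta$ *sparse* if it contains no two consecutive integers. Obtain $\lambda^I$ from $\lambda$ by replacing $(\lambda_i,\lambda_{i+1})$ with $(\lambda_i-1,\lambda_{i+1}+1)$ for each $i\in I$. Put
$$g^I_j=\lambda^I_j-\lambda^I_{j-1}\ge0,\qquad m_j=m_j(I)=\lfloor g^I_j/2\rfloor,\qquad m=\sum_j m_j .$$
Let $\mathsf W_I$ be the group acting on $\Bbbk^m=\prod_j\Bbbk^{m_j}$ by signed permutations in each factor, with an even number of sign changes in factor $j$ whenever $j-1\in I$.

**Theorem C.** *The minimal $U_e(\mathfrak g)$-modules are in bijection with the pairs $(I,\mathsf W_I\nu)$, where $I\subseteq\Delta$ is sparse, $\nu=(\nu_{j,k})\in\mathbb F_p^m$, and $\nu_{j,k}\ne0$ whenever $j-1\in I$. The module labelled by $(I,\mathsf W_I\nu)$ is induced from a Levi subalgebra $\prod_j(\mathfrak{gl}_{n+1-j})^{m_j}\times\mathfrak g'$, whose general linear factors act by the shifted character $\nu-\rho$ of §5. With $q=(p-1)/2$, the number of minimal modules is*
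$$\sum_{I\text{ sparse}}\ \prod_{j-1\in I}2\binom{q+m_j(I)-1}{m_j(I)}\prod_{j-1\notin I}\binom{q+m_j(I)}{m_j(I)} .$$

For example, $\lambda=(2,2)$ in $\mathfrak{sp}_4$ gives $R=\Bbbk[y,z]/(yz)$ and $(3p-1)/2$ minimal modules. Together with [GT2] and (F2) below, Theorem C classifies the minimal modules for all $p$-characters.

**Theorem D.** *Let $p$ be good, and let $e$ have type $A_3+A_2$ in $E_7$, or type $A_3+A_2$, $E_7(a_4)$ or $D_7(a_2)$ in $E_8$. Then every $G^e$-stable minimal $U_e(\mathfrak g)$-module is parabolically induced from a minimal module with rigid $p$-character.*

For stable modules, only the seven orbits of [PT1, Table 0] now remain. The complex analogue is known to fail for two of them [BG]. We do not treat non-stable modules in exceptional types.

The strategy of proving reducedness by comparing a tangent cone with a combinatorial model is Topley's [T]. His proof uses Yangian presentations over $\mathbb C$ and analytic splitting. We replace these by a direct calculation with Hermitian polynomial matrices, a self-dual variant of the Mirković–Vybornov slice [MV]. This calculation works for every partition and every odd prime.

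## 2. General results

We use the following known facts.

**(F1)** Every finite-dimensional $U_x(\mathfrak g)$-module has dimension divisible by $p^{d(x)}$ [P1], and minimal modules exist [PT2]. In particular, minimal modules are simple.

**(F2)** If $\mathfrak p$ has Levi factor $\mathfrak l=\mathfrak g^{x_s}$, then $\operatorname{Ind}_{\mathfrak p}$ is an equivalence from $U_x(\mathfrak l)$-modules to $U_x(\mathfrak g)$-modules, with inverse $M\mapsto M^{\mathfrak n}$ [FP]. It matches minimal modules with minimal modules.

From now on $G$ is semisimple, so $\mathfrak g$ has zero centre. Fix a nilpotent $e$, put $d=d(e)$, and grade $\mathfrak g$ by an associated cocharacter. Let $\Gamma$ be a finite group of order prime to $p$, acting on $G$ and preserving $\kappa$, $e$ and the cocharacter.

Choose a graded $\Gamma$-stable complement $\mathfrak v\subseteq\mathfrak g(\le0)$ to $[\mathfrak g,e]$. The slice $\mathcal S=e+\mathfrak v$ is transverse to every orbit it meets, and $\Bbbk[\mathcal S]$ has the positive Kazhdan grading.

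Let $\mathfrak a\subseteq\mathfrak g(-1)$ be isotropic for $\kappa(e,[\cdot,\cdot])$, with symplectic orthogonal $\mathfrak a'$. Put $\mathfrak m_{\mathfrak a}=\mathfrak a+\mathfrak g(\le-2)$, and let $N_{\mathfrak a}$ be the unipotent group with Lie algebra $\mathfrak a'+\mathfrak g(\le-2)$. Let $Q_{\mathfrak a}$ be the quotient of $U(\mathfrak g)$ by the left ideal generated by the elements $\xi-\kappa(e,\xi)$, $\xi\in\mathfrak m_{\mathfrak a}$. For a module $M$, let $\operatorname{Wh}_{\mathfrak a}M$ be the common kernel of these elements.

The next three facts are from [GT1], in the form given in [GTW, Lemma 4.2, §4.4, Proposition 5.1].

**(F3)** The action map $N_{\mathfrak a}\times\mathcal S\to e+\mathfrak m_{\mathfrak a}^\perp$ is an isomorphism. The algebra $U(\mathfrak g,e)=Q_0^{N_0}$ maps isomorphically onto $Q_{\mathfrak a}^{N_{\mathfrak a}}$. Its Kazhdan associated graded algebra is $\Bbbk[e+\mathfrak m_{\mathfrak a}^\perp]^{N_{\mathfrak a}}=\Bbbk[\mathcal S]$.

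**(F4)** The $p$-centre gives a central embedding $\Bbbk[\mathcal S]^p\to U(\mathfrak g,e)$. For homogeneous $f$, the image of $f^p$ has symbol $f^p$.

**(F5)** The central reduction of $U(\mathfrak g)$ to $p$-characters in $\mathcal S$ is isomorphic to $\operatorname{Mat}_{p^d}U(\mathfrak g,e)$ over $\Bbbk[\mathcal S]^p$. For any Lagrangian $\mathfrak a$, such a Morita equivalence is given by $\operatorname{Wh}_{\mathfrak a}$.

Put
$$A=U(\mathfrak g,e)^{\rm ab},\qquad \mathcal E=\operatorname{Max}A,\qquad X=\{x\in\mathcal S:d(x)=d\}.$$
We identify the points of a variety with those of its Frobenius twist. By the facts above, the $p$-character is a finite surjective morphism $\pi:\mathcal E\to X^{(1)}$. There is also an algebraic family of $\mathfrak g$-modules $M_\psi$, $\psi\in\mathcal E$, such that $\pi^{-1}(x)$ lists each minimal $U_x(\mathfrak g)$-module exactly once.

The group $\Gamma$ acts on $A$, and $\pi$ is equivariant. The next lemma is [GTW, Theorem 5.2] for inner automorphisms. We include a short proof that also covers outer ones.

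**Lemma 2.1.** *For $\gamma\in\Gamma$, the module $M_{\gamma\psi}$ is the twist of $M_\psi$ by $\gamma$.*

*Proof.* For each Lagrangian $\mathfrak a$, the space $\operatorname{Wh}_{\mathfrak a}M_\psi$ is a one-dimensional $U(\mathfrak g,e)$-submodule of $\operatorname{Wh}_0M_\psi$. Its character defines a morphism from the connected projective Lagrangian Grassmannian to the affine variety $\mathcal E$. It is therefore independent of $\mathfrak a$. Twisting by $\gamma$ permutes the Lagrangians, and the lemma follows. ∎

For a parabolic subgroup $P$, let $\mathcal E_P$ be the set of $\psi$ such that $M_\psi$ is induced from some conjugate of $\mathfrak p$.

**Lemma 2.2.**

1. *If $\operatorname{Ind}_{\mathfrak p}W$ is minimal, then so is $W$.*
2. *The set $\mathcal E_P$ is closed.*
3. *If $\psi$ is not an isolated point of $\mathcal E$, then $M_\psi$ is induced from a proper parabolic subalgebra.*

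*Proof.* (1) Let $x$ and $x_0$ be the two $p$-characters. We have $\dim W=p^{d(x)-\dim\mathfrak n}$, so (F1) gives $d(x_0)\le d(x)-\dim\mathfrak n$, where $d(x_0)$ is computed in $\mathfrak l$. The reverse inequality holds because $G\cdot x$ lies in the image of $G\times^P(L\cdot x_0+\mathfrak n)$.

(2) The module $M_\psi$ is induced from $\mathfrak p$ exactly when it has a $\mathfrak p$-submodule $W$ of dimension $p^{d-\dim\mathfrak n}$ killed by $\mathfrak n$. Indeed, such a $W$ forces the $p$-character to vanish on $\mathfrak n$. The map $\operatorname{Ind}_{\mathfrak p}W\to M_\psi$ is then surjective by simplicity, and bijective by dimension. This is a closed condition on $(\psi,\mathfrak p,W)$, and $(\mathfrak p,W)$ ranges over a projective variety.

(3) By transversality, $X$ contains only finitely many nilpotent elements. Hence all but finitely many $M_\psi$ have non-nilpotent $p$-character. By (F2), these $\psi$ lie in $\bigcup_{P\ne G}\mathcal E_P$. This is a finite union of closed sets, so it contains every non-isolated point. ∎

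Let $Z\subseteq\mathcal S$ be the closed subscheme defined by the $(2d+1)$-minors of $\operatorname{ad}x$. Its ideal is graded and its underlying variety is $X$.

**Lemma 2.3.** *The surjection $\Bbbk[\mathcal S]\to\operatorname{gr}A$ factors through $\Bbbk[Z]$, and its kernel vanishes on $X$. In particular, if $Z$ is reduced, then $\operatorname{gr}A=\Bbbk[Z]$.*

*Proof.* Fix a Lagrangian $\mathfrak a$ and put $\mathfrak m=\mathfrak m_{\mathfrak a}$, so $\dim\mathfrak m=d$. Lift homogeneous coordinates on $\mathcal S$ to $Q_{\mathfrak a}^{N_{\mathfrak a}}$ and then to $U(\mathfrak g)$, preserving Kazhdan degrees. Let $F_i\in\Bbbk[\mathfrak g]$ be their symbols. The functions $\{F_i,F_j\}|_{\mathcal S}$ are symbols of commutators, so they vanish in $\operatorname{gr}A$.

Let $B$ be the local Artinian ring $\operatorname{gr}A/(\operatorname{gr}A)_{>k}$, and let $x\in\mathcal S(B)$ be the tautological point. Consider the form $\omega=\kappa(x,[\cdot,\cdot])$ on $\mathfrak g_B$. The span $E$ of $\mathfrak m_B$ and the differentials $d_xF_i$ is a free direct summand of corank $d$. It is isotropic for $\omega$, because $\kappa(x,\cdot)$ is a character of $\mathfrak m$, the $F_i$ are $\mathfrak m$-invariant on $e+\mathfrak m^\perp$, and their brackets vanish in $B$.

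Since $\mathfrak m\cap\mathfrak g^e=0$, the map $E\to(\mathfrak g_B/E)^*$ given by $\omega$ restricts to an isomorphism on $\mathfrak m_B$. Its kernel is therefore a direct summand of $\mathfrak g_B$ of corank $2d$, and it is killed by $\operatorname{ad}x$. So the $(2d+1)$-minors vanish in $B$. As $k$ is arbitrary, they vanish in $\operatorname{gr}A$.

Now suppose a homogeneous $f\in\Bbbk[\mathcal S]$ vanishes in $\operatorname{gr}A$. Choose $a_1,\dots,a_l\in A$ whose symbols, of degrees $n_i$, generate $\operatorname{gr}A$ over $\Bbbk[\mathcal S]^p$. By (F4),
$$f^pa_i=\sum_jc_{ij}a_j,\qquad c_{ij}\in\Bbbk[\mathcal S]^p,\quad \deg c_{ij}<p\deg f+n_i-n_j .$$
The element $\det(f^p\cdot1-(c_{ij}))$ annihilates $A$. Since $\pi$ is surjective, it vanishes on $X$. The ideal of $X$ is graded, so the top component $f^{pl}$ also vanishes on $X$. ∎

## 3. The scheme $Z$ in classical types

In §§3–5, $\mathfrak g$ is orthogonal or symplectic and $\kappa=\frac12\operatorname{tr}_V$. If the invariant factors of $x\in\mathfrak g$ on $V$ have degrees $\mu_j$, then
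$$\dim\mathfrak g^x=\tfrac12\Big(\sum_{j,k}\min(\mu_j,\mu_k)+\delta\,\#\{j:\mu_j\text{ odd}\}\Big).\tag{1}$$
This follows from the usual nilpotent formula [J, §3] by splitting $V$ into generalised eigenspaces.

### 3.1. A matrix model of the slice

For a matrix $C(t)$, put $C^*=C(-t)^{\mathsf T}$. Group the indices $1,\dots,n$ into blocks according to the part size $a=\lambda_j$. Put $H_0=\bigoplus_at^aJ_a$, where $J_a$ is the identity matrix if $a$ is good, and is a constant invertible skew-symmetric matrix otherwise. Define the affine space
$$\Sigma=\{H\in\operatorname{Mat}_n\Bbbk[t]:\ H^*=\delta H,\ \ \deg(H-H_0)_{jk}<\min(\lambda_j,\lambda_k)\}.$$

Let $B$ be a commutative $\Bbbk$-algebra and let $H\in\Sigma(B)$. Then $H_0^{-1}H\in1+t^{-1}\operatorname{Mat}_nB[t^{-1}]$. Division with remainder shows that $V_H=B[t]^n/HB[t]^n$ is free over $B$ with basis $t^kv_j$, $0\le k<\lambda_j$, where $v_j$ is the $j$th standard vector. Equip $V_H$ with the form
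$$\langle u,v\rangle_H=\text{coefficient of }t^{-1}\text{ in }u^*H^{-1}v\in B((t^{-1})).$$
Then $\langle v,u\rangle_H=-\delta\langle u,v\rangle_H$, and $t$ is skew-adjoint.

The form on $V_{H_0}$ is non-degenerate, and $t$ has Jordan type $\lambda$. We may therefore take $(V,e)=(V_{H_0},t)$, with associated grading $\deg t^kv_j=2k+1-\lambda_j$. Grade $\Bbbk[\Sigma]$ so that $H_{jk}$ has degree $\lambda_j+\lambda_k$ when $t$ has degree $2$.

For $i\in\Delta$, let $\gamma_i$ be the diagonal matrix whose first $i$ entries are $-1$ and whose other entries are $1$. These matrices commute with $H_0$ and generate a group $\Gamma\cong(\mathbb Z/2)^\Delta$. It acts by conjugation on $\Sigma$ and by isometries on $V$. We use this $\Gamma$ in §2. Let $\gamma_i$ act on $R$ by negating $y_i$ and fixing the other variables.

**Lemma 3.1.** *There is a graded $\Gamma$-equivariant isomorphism $\iota:\Sigma\to\mathcal S$, together with isometries $(V_H,t)\cong(V\otimes B,\iota(H))$ that are natural in $H\in\Sigma(B)$ and equal the identity at $H_0$.*

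*Proof.* Take $B=\Bbbk[\Sigma]$, and identify $V_H$ with $V\otimes B$ using the basis above. Write $\langle u,v\rangle_H=\langle u,Tv\rangle_{H_0}$. The operator $T$ is self-adjoint and homogeneous of total degree $0$, and it equals $1$ at $H_0$. All coordinates on $\Sigma$ have degree at least $2$, so $T-1$ strictly lowers the grading of $V$ and is nilpotent.

The binomial series, whose coefficients lie in $\mathbb Z[1/2]$, therefore defines $T^{1/2}$. This is an isometry onto $V\otimes B$ with its constant form. It transports $t$ to a $B$-point of $e+\mathfrak g(\le0)$. Conjugating this point into $\mathcal S$ by (F3), with $\mathfrak a=0$, defines $\iota$. It is graded and equivariant by construction.

Suppose $\iota(H_0+\varepsilon H_1)=e$, where $\varepsilon^2=0$. Then $V_H$ is a trivial deformation of the $\Bbbk[t]$-module $V$. Hence $H_1=H_0C'-CH_0$ for some polynomial matrices $C,C'$. Each entry $(H_1)_{jk}$ is thus divisible by $t^{\min(\lambda_j,\lambda_k)}$, so $H_1=0$.

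Counting coefficients and using (1) gives $\dim\Sigma=\dim\mathcal S$. So $\iota$ is an isomorphism on tangent spaces at $H_0$. Both coordinate rings are positively graded polynomial rings, so $\iota$ is an isomorphism. ∎

We now regard $Z$ as a subscheme of $\Sigma$. The rest of this section proves the following.

**Proposition 3.2.** *There is a graded $\Gamma$-equivariant isomorphism $\operatorname{Spec}R\to Z$. In particular, $Z$ is reduced.*

### 3.2. The morphism

The ring $R$ is reduced, since its relations are squarefree monomials. Its spectrum is the union of the coordinate subspaces
$$X_I=\{y_i=0\text{ for }i\notin I,\quad z_i=z_{i+2}=0\text{ for }i\in I\},\qquad I\text{ sparse}.$$
Over $R[t^{\pm1}]$, define
$$P_j=t^{g_j}+\sum_rz_{j,r}t^{g_j-2r},\qquad D_j=\prod_{k\le j}(P_k+y_{k-1}^2t^{-2}),$$
$$L=1+t^{-1}\sum_iy_iE_{i+1,i},\qquad H=L\operatorname{diag}(t^{-\lambda_j}D_j)\,H_0L^*.$$

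On $X_I$, put
$$r_j=t^{g^I_j-g_j}(P_j+y_{j-1}^2t^{-2}),\qquad f_j=r_1\cdots r_j.$$
Each $r_j$ is a monic polynomial of degree $g_j^I$. Indeed, $r_{i+1}=t^2P_{i+1}+y_i^2$ for $i\in I$. Also $P_j(0)=0$ when $j$ or $j-2$ lies in $I$. If both do, then $P_j$ is even, so it is divisible by $t^2$.

On $X_I$ the matrix $H$ is block diagonal. For each $i\in I$ it has the block
$$f_i\begin{pmatrix}t&-y_i\\ y_i&tP_{i+1}\end{pmatrix}$$
in rows and columns $i,i+1$. Elsewhere it is obtained from $H_0$ by replacing $t^{\lambda_j}$ with $f_j$. Hence $H\in\Sigma(R)$.

If $y_i\neq0$ for all $i\in I$, then the invariant factors of $V_H$ are $f_1\mid\dots\mid f_n$, of degrees $\lambda^I_j$. Passing from $\lambda$ to $\lambda^I$ lowers the first term inside the bracket in (1) by $2|I|$ and raises the second by $2|I|$. So a dense subset of each $X_I$ maps into $X$. Since $R$ is reduced, we obtain a graded equivariant morphism $\phi:\operatorname{Spec}R\to Z$.

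Write $H=(1+S)H_0$. To first order in the variables, $\phi$ is given by
$$S=\sum_jh_jE_{jj}+\sum_iy_i\big(t^{-1}E_{i+1,i}-t^{-1-g_{i+1}}E_{i,i+1}\big),\tag{2}$$
where $h_0=0$ and $h_j-h_{j-1}=\sum_rz_{j,r}t^{-2r}$. In particular, $d\phi$ is injective at the origin.

### 3.3. A lifting equation

Put $C^\dagger=H_0C^*H_0^{-1}$ and $\mathfrak u=\{K\in\operatorname{Mat}_n\Bbbk[t]:K^\dagger=-K\}$. For good $j,k$ we have
$$(f(t)E_{jk})^\dagger=t^{\lambda_k-\lambda_j}f(-t)E_{kj}.\tag{3}$$

Let $(B,\mathfrak j)$ be a local Artinian $\Bbbk$-algebra with residue field $\Bbbk$. Let $H=(1+S)H_0\in Z(B)$ reduce to $H_0$. Then $S^\dagger=S$. Call the entry $(k,j)$ *lower* if $\lambda_k\ge\lambda_j$. Two facts follow directly from the definitions:

* each lower entry $S_{kj}$ is a combination of $t^{-1},\dots,t^{-\lambda_j}$;
* if $C$ is a polynomial matrix, then the lower entries of $C+C^\dagger$ are polynomials.

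**Claim.** *For every $K\in\mathfrak u$ there is $C\in\operatorname{Mat}_n\mathfrak j[t]$ such that*
$$[K,S]+CS+SC^\dagger=-(C+C^\dagger).\tag{4}$$

Some $2d$-minor of $\operatorname{ad}\iota(H)$ is a unit, and all larger minors vanish. Row and column operations therefore reduce this map to $\operatorname{diag}(1_{2d},0)$. So its kernel surjects onto $\mathfrak g^e$.

The matrix $K$ induces an element of $\mathfrak g^e$, which thus lifts to a skew-adjoint $B[t]$-endomorphism of $V_H$. Represent the lift by a polynomial matrix $\widetilde K$. After subtracting a matrix of the form $HC_0$, we may assume $\widetilde K\equiv K$ modulo $\mathfrak j$.

Skew-adjointness says that $Y=\widetilde K^*H^{-1}+H^{-1}\widetilde K$ is a polynomial matrix. Also $Y^*=\delta Y$ and $Y\equiv0$ modulo $\mathfrak j$. Replacing $\widetilde K$ by $\widetilde K-\frac12HY$, we obtain $\widetilde KH+H\widetilde K^*=0$. This is (4) with $C=\widetilde K-K$.

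### 3.4. The tangent space

Take $B=\Bbbk[\varepsilon]/(\varepsilon^2)$. By (4), the lower entries of $[K,S]$ are polynomials for every $K\in\mathfrak u$. In this subsection only, $S_{ba}$ denotes the block of $S$ indexed by the part sizes $b,a$. We use four kinds of $K$.

(a) Let $K$ be $t$ times the projection onto block $a$. Then, for $b>a$, we get $S_{ba}=t^{-1}s_{ba}$ with $s_{ba}$ constant.

(b) Let $K$ be constant and supported on block $a$. These matrices form an orthogonal or symplectic Lie algebra $\mathfrak k_a$. The lower entries of $[K,S]$ involve only negative powers of $t$, so they vanish. The natural module of $\mathfrak k_a$ has no non-zero invariants unless $a$ has multiplicity one. Hence $s_{ba}=0$ unless both $a$ and $b$ have multiplicity one.

Moreover $S_{aa}$ commutes with $\mathfrak k_a$. It is therefore a scalar $h_a(t)$, unless $\mathfrak k_a=\mathfrak{so}_2$. In that case the block has indices $i,i+1$ with $i\in\Delta$, and $S_{aa}=h_a+w(t)(E_{i+1,i}-E_{i,i+1})$. Taking $K=tE_{ii}$ shows that $w$ is a multiple of $t^{-1}$. In all cases $h_a$ is even, because $S^\dagger=S$.

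(c) Suppose $a<c<b$ are part sizes. Let $K=E-E^\dagger$, with $E$ an arbitrary constant matrix in block $(c,b)$. The $(c,a)$ block of $[K,S]$ is $t^{-1}Es_{ba}$, so $s_{ba}=0$. Thus $s_{ba}$ can be non-zero only for consecutive part sizes of multiplicity one. Such a pair corresponds to an element of $\Delta$.

(d) Suppose $a<b$ are consecutive part sizes. Let $K=E-E^\dagger$, with $E$ constant in block $(a,b)$. Then $K_{ba}$ is $t^{b-a}$ times an arbitrary constant matrix, and $[K,S]_{ba}=K_{ba}S_{aa}-S_{bb}K_{ba}$. The terms involving $w$ are polynomial, so $t^{b-a}(h_b-h_a)$ is a polynomial. For the smallest part $a$, we already know that $t^ah_a$ is a polynomial.

Since $S=S^\dagger$ is determined by its lower entries, (a)–(d) show that $S$ has the form (2). Hence $d\phi$ is an isomorphism at the origin.

### 3.5. The quadratic relations

Let $\mathfrak j$ be the augmentation ideal of $\Bbbk[Z]$, and take $B=\Bbbk[Z]/\mathfrak j^3$ with its tautological point. By §3.4 there are elements of $\mathfrak j$, again denoted $z_{j,r}$ and $y_i$, that form a basis of $\mathfrak j/\mathfrak j^2$ and satisfy (2) modulo $\mathfrak j^2$. We show that they satisfy the relations of $R$ in $B$.

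Let $K\in\mathfrak u$ be supported on good indices. Modulo $\mathfrak j^2$, the matrix $[S,K]$ is self-adjoint, is supported on good indices, and has polynomial lower entries. Let $C'$ be a polynomial lift of its strictly lower triangular part plus half its diagonal. By (3) and (4),
$$C'+C'^\dagger\equiv[S,K]\equiv C+C^\dagger\pmod{\mathfrak j^2}.$$
So $C-C'\equiv\sum_lb_lK_l$ with $b_l\in\mathfrak j$ and $K_l\in\mathfrak u$. Each $b_l[K_l,S]$ has polynomial lower entries, by (4) and $\mathfrak j^3=0$. It follows that
$$[K,S]+C'S+(C'S)^\dagger\quad\text{has polynomial lower entries.}\tag{5}$$

The matrix $S$ is tridiagonal modulo $\mathfrak j^2$. Hence the last term of (5) contributes nothing to an entry $(j+2,j)$ with good indices. If $C'$ is strictly lower triangular, it also contributes nothing to such an entry $(j+1,j)$.

Fix $i\in\Delta$.

*First relation.* Take $K=tE_{ii}$. Then $C'=y_iE_{i+1,i}-y_{i-1}E_{i,i-1}$. The $(i+1,i)$ entry of (5) shows that
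$$\Theta:=tS_{i+1,i}-y_ih_i\in B[t].$$
If $i-1\in\Delta$, the $(i+1,i-1)$ entry of (5) is $t^{-1}y_iy_{i-1}$. Hence $y_{i-1}y_i=0$.

*Second relation.* Suppose $i+2\le n$ and $g=g_{i+2}$ is even. Take $K=E_{i+1,i+2}-t^gE_{i+2,i+1}$. The entries of $C'$ in row $i+2$ and columns $i-1,i,i+1$ are
$$0,\qquad t^{g-1}y_i,\qquad t^g(h_{i+1}-h_{i+2}).$$
Also $[K,S]_{i+2,i}=-t^gS_{i+1,i}$. The $(i+2,i)$ entry of (5) is therefore
$$-t^{g-1}\Theta-t^{g-1}y_i(h_{i+2}-h_{i+1}).$$
Its coefficient of $t^{-1}$ gives $y_iz_{i+2}=0$.

*Third relation.* Suppose $g=g_i$ is even. If $i>1$, take $K=E_{i-1,i}-t^gE_{i,i-1}$. The only non-zero entry in row $i+1$ of $C'$ is $-t^{g-1}y_i$, in column $i-1$. The $(i+1,i-1)$ entry of (5) is therefore
$$t^gS_{i+1,i}-t^{g-1}y_ih_{i-1}=t^{g-1}\Theta+t^{g-1}y_i(h_i-h_{i-1}).$$
If $i=1$, the same expression equals $t^{\lambda_1}S_{21}$, which is also a polynomial. In both cases the coefficient of $t^{-1}$ gives $y_iz_i=0$.

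We have obtained a surjection $R\to\operatorname{gr}_{\mathfrak j}\Bbbk[Z]$. Its composite with the map $\operatorname{gr}_{\mathfrak j}\Bbbk[Z]\to R$ induced by $\phi^*$ is the identity. So $\phi^*$ is an isomorphism on the graded rings of the augmentation filtrations. Both rings are positively graded, so $\phi^*$ is an isomorphism. This proves Proposition 3.2. ∎

## 4. Proofs of Theorems B and A

**Proof of Theorem B.** By Lemma 2.3 and Proposition 3.2, $\operatorname{gr}A=R$ equivariantly. We lift the variables to elements of $A$ satisfying the same relations.

For $J\subseteq\Delta$, let $A_J$ and $R_J$ be the subspaces on which $\gamma_i$ acts by $-1$ for $i\in J$ and by $1$ for $i\notin J$. Then $\operatorname{gr}A_J=R_J$. Choose lifts $\tilde y_i\in A_{\{i\}}$. If $i,i+1\in\Delta$, then $R_{\{i,i+1\}}=0$, so $\tilde y_i\tilde y_{i+1}=0$.

Since $R_{\{i\}}=y_iR_\emptyset$, induction on $k$ gives $F_kA_{\{i\}}=\tilde y_iF_{k-\deg y_i}A_\emptyset$, where $F$ is the Kazhdan filtration. Consequently:

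$(*)$ Every homogeneous $f\in R_\emptyset$ killed by $y_i$ has a lift in $A_\emptyset$ killed by $\tilde y_i$.

Indeed, any lift $\tilde f\in A_\emptyset$ satisfies $\tilde y_i\tilde f=\tilde y_ib$ for some $b\in A_\emptyset$ of smaller degree, and $\tilde f-b$ is the required lift.

This handles each $z$-variable that occurs in at most one relation. It remains to lift $z_j$ when both $j-2$ and $j$ lie in $\Delta$. By $(*)$, choose lifts $z',z''$ killed by $\tilde y_{j-2}$ and $\tilde y_j$ respectively. Their difference $b$ has smaller degree and is killed by $\tilde y_{j-2}\tilde y_j$.

The relations of $R$ are quadratic monomials, and $y_{j-2}y_j$ is not among them. So any monomial killed by $y_{j-2}y_j$ is killed by one of the two factors. By $(*)$ and induction on degree, we can write $b=b'-b''$, where $b',b''\in A_\emptyset$ have degree less than $\deg z_j$ and $\tilde y_{j-2}b'=\tilde y_jb''=0$. Then $z'-b'=z''-b''$ is a lift of $z_j$ killed by both elements.

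These lifts define a filtered equivariant homomorphism $R\to A$ whose associated graded map is the identity. It is therefore an isomorphism. ∎

**Proof of Theorem A.** First let $e$ be nilpotent. If $R=\Bbbk$, there is exactly one minimal module, and $X=\{e\}$. In this case $e$ is rigid. Indeed, a properly induced orbit lies in a sheet of dimension greater than $2d$ [PS], and such a sheet meets $\mathcal S$ in positive dimension.

If $R\neq\Bbbk$, then by Theorem B the variety $\mathcal E$ is a union of coordinate subspaces of positive dimension. It has no isolated points. By Lemma 2.2, every minimal module is then induced from a minimal module of a proper Levi subalgebra. By (F2), the same holds for every non-nilpotent $p$-character.

Now induct on $\dim V$, treating $\mathfrak{so}_2$ as $\mathfrak{gl}_1$. A minimal module for $\prod\mathfrak{gl}_{a_i}\times\mathfrak g'$ is a tensor product of minimal modules for the factors. Those for the general linear factors are induced from characters. This is [GT2, Corollary 1.2] for nilpotent $p$-characters, and the general case follows by (F2) and tensoring with a character. The induction hypothesis applies to $\mathfrak g'$. Transitivity of parabolic induction completes the proof. ∎

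## 5. Proof of Theorem C

Fix a sparse $I$, and identify $X$ with $\operatorname{Spec}R$ by Proposition 3.2. Let $\mathcal E_I\subseteq\mathcal E$ be the affine space corresponding to $X_I$ under the isomorphism of §4. Let $\mathcal E_I^\circ$ be its open subset where $\tilde y_i\ne0$ for all $i\in I$. Then $\mathcal E=\bigsqcup_I\mathcal E_I^\circ$.

**Step 1: $p$-characters on $\mathcal E_I$.** For $j\in\Delta\setminus I$, the element $\gamma_j$ fixes $\mathcal E_I$ pointwise, so $y_j$ vanishes on $\pi(\mathcal E_I)$. We have $\operatorname{gr}\Bbbk[\mathcal E_I]=\Bbbk[X_I]$. By (F4), $\prod_{i\in I}y_i$ does not vanish identically on $\pi(\mathcal E_I)$. Since $\mathcal E_I$ is irreducible, it follows that $\pi(\mathcal E_I)\subseteq X_I$.

Define $\varpi:\Bbbk^m\to X_I$ by
$$r_j=t^{g_j^I-2m_j}\prod_{k=1}^{m_j}(t^2-s_{j,k}^2),\qquad y_i=\prod_k\big(\sqrt{-1}\,s_{i+1,k}\big)\quad(i\in I).$$
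Up to non-zero scalars, the coordinates on $X_I$ pull back to the standard basic invariants of $\mathsf W_I$. So $\varpi$ is the quotient by $\mathsf W_I$, and $\dim X_I=m$.

By (F4) again, $\Bbbk[\mathcal E_I]$ is generated over $\Bbbk[X_I]^p$ by the $p^m$ monomials with exponents less than $p$. Thus every fibre of $\pi|_{\mathcal E_I}$ has at most $p^m$ points.

**Step 2: parameters.** Number the pairs $(j,k)$ as $\alpha=1,\dots,m$, and put $a_\alpha=n+1-j$. Consider the projective variety of isotropic flags $F=(F_1\subset\dots\subset F_m)$ in $V$ with $\dim F_\alpha/F_{\alpha-1}=a_\alpha$.

The stabiliser $\mathfrak p_F$ has Levi quotient $\prod_\alpha\mathfrak{gl}_{a_\alpha}\times\mathfrak g'$. Let $\tau_\alpha$ be the trace on $F_\alpha/F_{\alpha-1}$. Half the trace of $\mathfrak p_F$ on its nilradical $\mathfrak n_F$ is a character $\rho_F=\sum\rho_\alpha\tau_\alpha$, with $\rho_\alpha\in\mathbb F_p$ independent of $F$.

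Call $\nu\in\Bbbk^m$ a *parameter* of a minimal module $M$ if, for some $F$, the module $M$ is induced from a $\mathfrak p_F/\mathfrak n_F$-module on which the general linear factors act by $\sum(\nu_\alpha-\rho_\alpha)\tau_\alpha$. By the proof of Lemma 2.2(2), the set of pairs $(\psi,\nu)$ such that $\nu$ is a parameter of $M_\psi$ is closed.

Define $s(\nu)\in\Bbbk^m$ by $s(\nu)_\alpha^p=\nu_\alpha^p-\nu_\alpha$. If $\nu$ is a parameter of $M$ for the flag $F$, then the $p$-character of $M$ preserves $F$ and acts on $F_\alpha/F_{\alpha-1}$ by the scalar $s(\nu)_\alpha$.

Call $s$, and also $\varpi(s)$, *generic* if the $s_\alpha^2$ are distinct and non-zero.

**Lemma 5.1.** *Let $s$ be generic, and let $M$ be minimal with $p$-character $x=\varpi(s)$. Then $M$ has exactly one parameter $\nu$ with $s(\nu)=s$. If $w$ is any signed permutation preserving the factors $\Bbbk^{m_j}$, then $w\nu$ is also a parameter of $M$.*

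*Proof.* The invariant factors found in §3.2 show that $x$ acts semisimply on its generalised $\pm s_\alpha$-eigenspaces, and that each has dimension $a_\alpha$. So the only possible flag $F$ is the one whose term $F_\alpha$ is the sum of the eigenspaces for $s_1,\dots,s_\alpha$.

The algebra $\mathfrak l=\mathfrak g^{x_s}$ is a Levi factor of $\mathfrak p_F$, and $x$ is scalar in its general linear factors. These factors therefore act by a character on the minimal module $M^{\mathfrak n_F}$. The first assertion now follows from (F2).

In the same way, $ws$ determines a flag $F'$ with the same Levi factor, and a parameter $\nu'$. We compare $\nu$ and $\nu'$ by the usual rank-one change of Borel subalgebra. Choose a Borel subalgebra $\mathfrak b_L$ of $\mathfrak l$ containing $x$, and a maximal torus in it. Choose a highest weight vector $v\in M$ for $\mathfrak b_L+\mathfrak n_F$, of weight $\mu$. A minimal gallery from $\mathfrak b_L+\mathfrak n_F$ to $\mathfrak b_L+\mathfrak n_{F'}$ crosses exactly the roots $\beta$ of $\mathfrak n_F$ that are not roots of $\mathfrak n_{F'}$.

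For such $\beta$, we have $\kappa(x,h_\beta)\ne0$, so $h_\beta$ has no eigenvalue in $\mathbb F_p$ on $M$. Also $e_{-\beta}^p=0$ on $M$. When $\beta$ is simple for the current Borel subalgebra, the $\mathfrak{sl}_2$ formulas show that $e_{-\beta}^{p-1}$ takes a highest weight vector to a non-zero highest weight vector for the next one. It adds $\beta$ to the weight.

At the end of the gallery we obtain a non-zero vector in $M^{\mathfrak n_{F'}}$ of weight $\mu+\rho_F-\rho_{F'}$. Hence $\sum\nu_\alpha\tau_\alpha=\sum\nu'_\alpha\tau'_\alpha$, where the $\tau'_\alpha$ are the traces for $F'$. Since $\tau'=w\tau$ on $\mathfrak l$, we get $\nu'=w\nu$. ∎

**Step 3: a bijection $\mathcal E_I\to\Bbbk^m/\mathsf W_I$.** Define
$$Y^\circ=\{(\psi,\nu)\in\mathcal E_I\times\Bbbk^m:\ s(\nu)\text{ is generic},\ \pi(\psi)=\varpi(s(\nu)),\ \nu\text{ is a parameter of }M_\psi\}.$$
This set is closed over the generic locus. By Lemma 5.1, its fibre over any $\psi$ with generic $p$-character is a single $\mathsf W_I$-orbit. Let $Y$ be the image of $\overline{Y^\circ}$ in $\mathcal E_I\times(\Bbbk^m/\mathsf W_I)$.

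Both factors are finite over $X_I^{(1)}$, the second via $\nu\mapsto\varpi(s(\nu))$, and $Y$ is closed in their fibre product. So both projections from $Y$ are finite. The first is bijective over the generic locus. Hence $Y$ is irreducible of dimension $m$, and both projections are surjective.

Over a generic point of $X_I$, the variety $Y$ has at most $p^m$ points by Step 1, while $\Bbbk^m/\mathsf W_I$ has exactly $p^m$. So the second projection is also generically bijective.

A finite, generically bijective morphism from an irreducible variety onto a normal variety is bijective, since the size of each fibre is at most the separable degree. Both targets are affine spaces. Hence $Y$ is the graph of a bijection
$$\mathcal E_I\longrightarrow\Bbbk^m/\mathsf W_I,\qquad\psi\longmapsto\mathsf W_I\nu.$$
By closedness, $\nu$ is a parameter of $M_\psi$, and $\pi(\psi)=\varpi(s(\nu))$.

**Step 4: the subset $\mathcal E_I^\circ$.** For $i\in I$, let $\epsilon_i$ change the sign of one coordinate in the factor $\Bbbk^{m_{i+1}}$. Then $\gamma_i\varpi(s)=\varpi(\epsilon_is)$. Twisting a module by an isometry of $V$ preserves its set of parameters. By Lemmas 2.1 and 5.1, the pair $(\gamma_i,\epsilon_i)$ therefore preserves $Y^\circ$, and hence $Y$.

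The bijection thus matches the fixed points of $\gamma_i$ with those of $\epsilon_i$. In other words,
$$\tilde y_i(\psi)=0\iff\prod_k\nu_{i+1,k}=0.$$
Moreover, $\pi(\psi)=e$ exactly when $s(\nu)=0$, that is, when $\nu\in\mathbb F_p^m$. Taking the disjoint union over $I$ gives the stated classification.

Finally, the signed permutation group has $\binom{q+l}{l}$ orbits on $\mathbb F_p^l$. For $l\ge1$, its subgroup with an even number of sign changes has $2\binom{q+l-1}{l}$ orbits on $(\mathbb F_p^\times)^l$. This gives the count. ∎

## 6. Proof of Theorem D

We use the following induction data $(\mathfrak l,\mathcal O_0)$ for $\mathcal O=G\cdot e$, and put $r=\dim\mathfrak z(\mathfrak l)$.

| $\mathfrak g$ | $\mathcal O$ | $[\mathfrak l,\mathfrak l]$ | $\mathcal O_0$ | $r$ |
|---|---|---|---|---|
| $E_7$ | $A_3+A_2$ | $D_5+A_1$ | $(2^2,1^6)\times0$ | 1 |
| $E_8$ | $A_3+A_2$ | $D_7$ | $(2^2,1^{10})$ | 1 |
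| $E_8$ | $E_7(a_4)$ | $D_5+A_1$ | $(2^2,1^6)\times0$ | 2 |
| $E_8$ | $D_7(a_2)$ | $2A_3$ | $0$ | 2 |

In characteristic zero, each map $G\times^P(\overline{\mathcal O_0}+\mathfrak n)\to\overline{\mathcal O}$ is birational [Fu, §§3.3, 3.4 and the proof of Proposition 4.4]. For the third row, compose the first row with Fu's birational induction from $(E_7,A_3+A_2)$. Induction of orbits and weighted Dynkin diagrams are the same in good characteristic as in characteristic zero [PS, P2].

Each $\mathcal O_0$ is rigid, and is the only nilpotent orbit of its dimension in $\mathfrak l$. Each $p$-character in $\mathcal O_0$ has a unique minimal $[\mathfrak l,\mathfrak l]$-module, by Theorem B for the type $D$ factors and trivially for the others.

**Step 1: an upper bound.** In each case $G^e/Z(G)(G^e)^\circ$ has order two. Choose a representative of its non-trivial element that centralises the associated cocharacter and has finite order prime to $p$. Let $\Gamma$ be the cyclic group it generates.

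By [GTW, Proposition 4.5(ii)], $\mathcal E^\Gamma$ is a closed subvariety of an affine space of dimension $\dim(\mathfrak g^e/[\mathfrak g^e,\mathfrak g^e])^\Gamma$. By [GTW, Lemma 7.2 and Proposition 7.8], this dimension is at most its value in characteristic zero. That value is $r$, by the tables of [PT1]. So $\mathcal E^\Gamma$ embeds as a closed subvariety of $\mathbb A^r$.

**Step 2: transferring Fu's result to characteristic $p$.** Take $P$ standard. If $\mathcal O_0=0$, put $\mathfrak w=\mathfrak n$. Otherwise let $\mathfrak w$ be the sum of $\mathfrak n$ and the highest root space of the type $D$ factor. Let $P'\subseteq P$ be the standard parabolic subgroup stabilising $\mathfrak w$. The map
$$\mu:G\times^{P'}\mathfrak w\to\mathfrak g$$
is defined over $\mathbb Z$, and its source is smooth of relative dimension $2d$. Its image is $\overline{\mathcal O}$ both over $\Bbbk$ and in characteristic zero. In characteristic zero, its fibres over $\mathcal O$ are single points, by Fu's result.

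Let $\mathfrak o$ be the ring of Witt vectors of $\Bbbk$, and let $\mathbb K$ be an algebraic closure of its fraction field. We may assume that the grading of $\mathfrak g$ comes from the weighted Dynkin diagram, so it is defined over $\mathbb Z$. Lift $e$ to $\tilde e\in\mathfrak g_{\mathfrak o}(2)$, and lift $\mathfrak v$ to a graded summand $\tilde{\mathfrak v}$. Nakayama's lemma gives
$$[\mathfrak g_{\mathfrak o},\tilde e]+\tilde{\mathfrak v}=\mathfrak g_{\mathfrak o}.$$
In degree two, this says that $\tilde e$ lies in the open orbit of $\mathfrak g_{\mathbb K}(2)$, so $\tilde e\in\mathcal O_{\mathbb K}$. Thus $\tilde e+\tilde{\mathfrak v}_{\mathbb K}$ is a transverse slice with a contracting action. It meets $\overline{\mathcal O_{\mathbb K}}$ only in $\tilde e$.

At each point of $\mu_\Bbbk^{-1}(e)$, the image of $d\mu$ contains $[\mathfrak g,e]$. Hence $\mu^{-1}(\tilde e+\tilde{\mathfrak v})$ is étale over $\mathfrak o$ at that point. By Hensel's lemma, distinct points of $\mu_\Bbbk^{-1}(e)$ lift to distinct points of $\mu_{\mathbb K}^{-1}(\tilde e)$. So $\mu_\Bbbk^{-1}(e)$ is a single point.

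Conjugate $P$, $P'$ and $\mathfrak w$ so that $e\in\mathfrak w$. By uniqueness of this point, $P$ contains $G^e$ and the associated cocharacter. The diagonalisable group generated by $\Gamma$ and the cocharacter lies in a Levi factor of $P$ [J, Lemma 11.24], which we take to be $L$. The $\mathfrak l$-component $e_0$ of $e$ is then $\Gamma$-fixed, and it lies in $\mathcal O_0$ by dimension. Also $\mathfrak z(\mathfrak l)\subseteq\mathfrak g(0)^\Gamma$.

**Step 3: stable induced modules.** We have $\mathfrak l=[\mathfrak l,\mathfrak l]\oplus\mathfrak z(\mathfrak l)$. Let $W_0$ be the minimal $[\mathfrak l,\mathfrak l]$-module with $p$-character $e_0$. It is $\Gamma$-stable because it is unique.

For $z\in\mathfrak z(\mathfrak l)$, choose a character $\nu$ of $\mathfrak z(\mathfrak l)$ with $p$-character $z$. Then $\operatorname{Ind}_{\mathfrak p}(W_0\otimes\Bbbk_\nu)$ is a $\Gamma$-stable $U_{e+z}(\mathfrak g)$-module of dimension $p^d$.

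By (F3), $e+z=u\cdot x_z$ for unique $u\in N_0$ and $x_z\in\mathcal S$. Uniqueness shows that both are $\Gamma$-fixed. Twisting the module by $u^{-1}$ and applying Lemma 2.1, we obtain a point of $\mathcal E^\Gamma\cap\mathcal E_P$ over $x_z$.

The semisimple part of $x_z$ is conjugate to $z$, so the morphism $z\mapsto x_z$ has finite fibres. The closed set $\mathcal E^\Gamma\cap\mathcal E_P$ therefore has dimension at least $r$. By Step 1 it is all of $\mathcal E^\Gamma$.

Every $G^e$-stable minimal $U_e(\mathfrak g)$-module gives a point of $\mathcal E^\Gamma$, so it is induced from a conjugate of $\mathfrak p$. By Lemma 2.2(1), the inducing module is minimal. Its $p$-character is nilpotent, with orbit of dimension $2d-2\dim\mathfrak n=\dim\mathcal O_0$. That orbit is therefore the rigid orbit $\mathcal O_0$. ∎
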